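\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\hfill$\triangle$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbf I}
\newcommand{\n}{\mathbf n}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathbf B}
\newcommand{\ve}{\varepsilon}
\newcommand{\ten}{\otimes}
\newcommand{\DT}{\otimes_{\mathrm D}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}

\title[K-matrices beyond finite type]{Trigonometric K-matrices for quantum toroidal
algebras\\ and quantum loop algebras of quivers}
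\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the spectral reflection equation for quantum loop algebras beyond finite type.
Let $\g$ be a Kac--Moody algebra with non-degenerate Drinfeld pairing, for instance a
simply-laced one. For every diagram involution of $\g$, we construct a non-degenerate
rational K-matrix on every simple module in category $\mathcal O$ of $U_q(L\g)$. We also
obtain K-matrices for the quantum loop algebra of an arbitrary quiver, and in particular
for quantum toroidal $\mathfrak{gl}_1$.

These K-matrices have a Gauss decomposition. The middle factor is the abelian K-matrix of
Appel--Li--Prze\'zdziecki--Vlaar. The raising factor conjugates the action of their
coideal subalgebra to one which is Laurent polynomial in the spectral parameter.

All cases follow from one theorem, whose only hypothesis is that a Wick functional descends
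to the shuffle algebra. The hypothesis is necessary for the polynomiality statement, and
it can fail for the affinization of $A_1^{(1)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Integrable boundary conditions are described by K-matrices, that is, by solutions of the
reflection equation of Cherednik and Sklyanin \cite{Ch,Sk}. For the quantum loop algebra
of a finite-dimensional simple Lie algebra, Appel and Vlaar \cite{AV25} constructed a
trigonometric K-matrix on every irreducible finite-dimensional module. They derive it from
the universal K-matrix of a quantum symmetric pair \cite{BW,BK,AV22}, so their method
requires a Drinfeld--Jimbo presentation.

No such presentation is available for quantum toroidal algebras, for the affinization of a
general Kac--Moody algebra, or for the quantum loop algebra of a general quiver. These
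algebras nevertheless have trigonometric R-matrices \cite{OS,Ne1,La,Ne3}, and one would
like to solve the corresponding reflection equation.

\subsection{}
A first step was taken by Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV}. To a
symmetrizable Kac--Moody algebra $\g$, a diagram involution $\tau$ and finitely many
parameters, they attach a topological subalgebra $\B$ of $U_q(L\g)$ which is a coideal for
the Drinfeld coproduct. It acts on the spectral shifts $V(s)$ of modules in category
$\mathcal O$, with poles in $s$. They construct an intertwiner for this action, the
\emph{abelian} K-matrix, which lies in the loop Cartan subalgebra and is compatible with
the abelian part of the R-matrix. In finite type they expect it to be the middle Gauss
factor of the full K-matrix. Beyond finite type, as they point out in
\cite[\S1.5]{ALPV}, no full K-matrix is known.

\subsection{}\label{ss:intro-thm}
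We construct it. Let $V$ be the simple module of highest $\ell$-weight $\Psi$, and
$\bar V$ the one of highest $\ell$-weight $\bar\Psi_i(z)=\Psi_{\tau i}(z^{-1})^{-1}$. The
dual $\bar V^*$ plays the role of the twisted module $V^\psi$ of \cite{AV25,ALPV}. The
parameters of $\B$ define a linear form on a free algebra, and we call them
\emph{admissible} if this form descends to the shuffle algebra, see \ref{ss:admissible}.

\begin{theorem}
Assume that the parameters are admissible. Every simple highest weight module $V$ carries
a rational operator $K_V(s)\colon V\to\bar V^*$ with the following properties.
\begin{enumerate}
\item For all $V,W$, the reflection equation
\begin{multline}\label{eq:RE-intro}
R_{\bar W\bar V}(w/z)^{\mathsf t}\,K_W(w)\,R_{W\bar V}(1/zw)^{\mathsf t}\,K_V(z)\\
=K_V(z)\,R_{V\bar W}(1/zw)^{\mathsf t}\,K_W(w)\,R_{VW}(w/z)
\end{multline}
holds. Here $R$ is the full trigonometric R-matrix, and $\mathsf t$ is transposition in
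the barred factors.
\item $K_V(s)=K^-(s)K^0(s)K^+(s)$, where $K^0(s)$ is the abelian K-matrix, and
$K^\pm(s)$ are rational unipotent operators which raise, resp.\ lower, weights.
\item Conjugation by $K^+(s)^{-1}$ makes the action of $\B$ on $V(s)$ Laurent polynomial
in~$s$.
\end{enumerate}
\end{theorem}

The precise statement is Theorem~\ref{ss:main}. Every matrix coefficient of
\eqref{eq:RE-intro} is a finite sum.

\subsection{}
The hypothesis holds in the following cases (Proposition~\ref{ss:admissible}).
\begin{itemize}
\item For all $\tau$ and all the parameters of \cite{ALPV}, if the Drinfeld pairing of
$U_q(L\g)$ is non-degenerate. This covers all simply-laced Kac--Moody algebras, hence the
quantum toroidal algebras of types $A_n$ ($n\geq2$), $D_n$ and $E_n$. No condition on the
quantum Cartan matrix is needed.
\item For $\tau=\mathrm{id}$ and the quantum loop algebra of any quiver, with loops and
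multiple edges allowed. This covers quantum toroidal $\mathfrak{gl}_1$ and
$\mathfrak{sl}_2$.
\end{itemize}
Conversely, for any symmetrizable $\g$ and any of the parameters of \cite{ALPV}, the
existence of unipotent operators satisfying (3) forces admissibility
(Proposition~\ref{ss:necessity}). We show that admissibility can fail for the affinization
of $A_1^{(1)}$, whose structure functions differ from those of the Kronecker quiver.

We do not classify the admissible parameters when the Drinfeld pairing is degenerate. In
finite type, we compare our K-matrices with the known ones only in the basic example
\ref{ss:example}.

\subsection{}
The proof takes place in a shuffle algebra with one extra colour for each module. A vector
$v\in V$ is represented there by a unique function $Z_v$ with prescribed growth at $0$ and
$\infty$, and the R-matrix is the commutation rule of these functions. We then let the
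colours $V$ and $\bar V$ contract with each other in a Wick functional $\ve$. The K-matrix
is the two-point function $\ve(Z_vZ_{\bar v})$. The growth conditions force the four-point
function $\ve(Z_vZ_{\bar v}Z_wZ_{\bar w})$ to factorize. Moving the first two factors past
the last two gives the reflection equation.

\subsection{}
Several ingredients come from earlier work. The functions $Z_v$ are modelled on the weight
functions of Tarasov--Varchenko \cite{TV} and on their description by stable envelopes
\cite{AO}. Treating a framing as a vertex is Crawley-Boevey's device \cite{CB}.
Lemma~\ref{ss:windows} is a version of Negu\c t's slope factorization \cite{Ne1}, see also
\cite{HS}. We do not claim the R-matrices as new, and we construct them only because we
need them in this form. Without the extra colours, $\ve$ is the character of the
$\imath$quantum loop group found in \cite[\S4.4]{ALPV}, read through the twisted product of
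Lu--Pan \cite{LP}. The link between twisted products and K-matrices goes back to
Kolb--Yakimov \cite{KY}, and the form \eqref{eq:RE} of the reflection equation to
Ghoshal--Zamolodchikov \cite{GZ}.

A Gauss decomposition for the $q$-Onsager algebra appears in \cite{BG}. K-matrices for
Yangians were obtained from quiver varieties in \cite{Li} and, for the affine Yangian of
$\mathfrak{gl}_1$, in \cite{LV}. A comodule algebra over quantum toroidal
$\mathfrak{gl}_1$ was introduced in \cite{FJMV}.

\subsection{Outline of the paper}
Section~\ref{s:QL} reviews highest weight modules and shuffle algebras.
Section~\ref{s:R} constructs the functions $Z_v$ and the R-matrix, and
Section~\ref{s:Wick} studies the Wick functional. The main theorem is proved in
Section~\ref{s:K}, and its converse in Section~\ref{s:converse}.

\section{Quantum loop algebras}\label{s:QL}

We write $\delta(z)=\sum_{k\in\mathbb Z}z^k$, and $\CT$ for the constant term of a formal
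series.

\subsection{Structure functions}\label{ss:data}
Let $\I$ be a finite set of \emph{colours}. Fix functions $\zeta_{ij}(u)\in\C(u)$
($i,j\in\I$) which are regular and nonzero at $0$ and $\infty$, and set
\[
\rho_{ij}(u)=\zeta_{ji}(u^{-1})/\zeta_{ij}(u),\qquad\text{so that}\qquad
\rho_{ij}(u)\rho_{ji}(u^{-1})=1 .
\]
There are two main examples.

\smallskip\noindent\textbf{(KM)} Let $(d_ia_{ij})$ be the symmetrized Cartan matrix of a
Kac--Moody algebra $\g$, let $q\in\C^\times$ not be a root of unity, and $q_i=q^{d_i}$.
Set $\zeta_{ij}(u)=(u-q_i^{a_{ij}})/(u-1)$. Then $\rho_{ij}$ is the function of
\cite[\S2.3]{ALPV}.

\smallskip\noindent\textbf{(Q)} Let $\I$ be the vertex set of a quiver. To each arrow $e$
of its double attach $\lambda_e\in\C$, with $\lambda_e\lambda_{e^*}=q^2$ and
$|q|^2<|\lambda_e|<1$, and with $\lambda_e=q$ unless $e$ is a loop. Set
\[
\zeta_{ij}(u)=\Big(\frac{u-q^2}{u-1}\Big)^{\delta_{ij}}\prod_{e\colon i\to j}
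\frac{u-\lambda_e^{-1}}{u-1}.
\]
Up to factors which cancel in $\rho_{ij}$, these are the functions of \cite{NSS}. The
quiver with one vertex and one loop gives quantum toroidal $\mathfrak{gl}_1$.

\subsection{Highest weight modules \cite{DI,He05}}\label{ss:modules}
We consider bilateral series $x_i^\pm(z)$ and mutually commuting series $\phi_i^\pm(z)$ in
$z^{\pm1}$, subject to
\begin{align}
\phi_i^\epsilon(z)x_j^\pm(w)&=\rho_{ij}(z/w)^{\mp1}x_j^\pm(w)\phi_i^\epsilon(z),
\label{eq:weight}\\
[x_i^+(z),x_j^-(w)]&=\delta_{ij}\,\delta(z/w)\big(\phi_i^+(z)-\phi_i^-(z)\big),
\label{eq:comm}
\end{align}
where $\rho_{ij}$ is expanded in $z^\epsilon$. In case (KM), our $x_i^+$ is
$q_i-q_i^{-1}$ times the usual one. We set $x[p]=\CT\,p(z)x(z)$ for $p\in\C[z^{\pm1}]$.

An \emph{$\ell$-weight} is a tuple $\Psi=(\Psi_i(z))_{i\in\I}$ of rational functions,
regular and nonzero at $0$ and $\infty$. Let
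$V=L(\Psi)=\bigoplus_{\n\in\mathbb N^\I}V_\n$ be the graded simple quotient of the Verma
module generated by a vector $v_0$ which is killed by the $x_i^+(z)$, and on which
$\phi_i^\pm(z)$ act by the expansions of $\Psi_i(z)$. We call $|\n|=\sum n_i$ the
\emph{depth}. In case (KM), every simple module in category $\mathcal O$ is of this form.
Henceforth $V$ and $W$ denote such modules.

Each $V_\n$ is finite-dimensional. On it, $x_i^\pm(z)$ is killed by a nonzero polynomial in
$z$, and $\phi_i^\pm(z)$ are the expansions of one rational function $\Phi_i(z)$. Indeed,
suppose that this is known below depth $n$, and let $v$ have depth $n-1$. By
\eqref{eq:comm}, there is a polynomial $P\neq0$ such that both $P(z)$ and $P(w)$ kill
$x_j^+(w)x_i^-(z)v$. Thus $P(z)x_i^-(z)v=0$ by simplicity, and the claims in depth $n$
follow from this and \eqref{eq:weight}.

In particular, $x_i^\pm(z)$ has finite support on $V_\n$, and can be multiplied by any
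rational function which is regular there. The shift $V(s)$ is obtained by substituting
$z\mapsto sz$ in all series.

\subsection{Drinfeld tensor product \cite{He07,GTL}}\label{ss:Drinfeld}
Over $\C(s_1,\dots,s_N)$, the formulae $\Phi_i=\Phi_i\ten\Phi_i$ and
\begin{equation}\label{eq:Drinfeld}
x_i^+=x_i^+\ten1+\Phi_i\ten x_i^+,\qquad x_i^-=1\ten x_i^-+x_i^-\ten\Phi_i
\end{equation}
define a module $V_1(s_1)\DT\cdots\DT V_N(s_N)$. It is simple. Indeed, the two summands in
each formula have disjoint supports, on which the accompanying $\Phi_i$ is invertible. It
follows that the product of the highest weight vectors is cyclic, and spans the joint
kernel of the $x_i^+(z)$.

Hence there is a unique isomorphism
\[
\check R^0_{VW}(s_2/s_1)\colon V(s_1)\DT W(s_2)\longrightarrow W(s_2)\DT V(s_1)
\]
which preserves the highest weight vector. This is the normalized abelian R-matrix.

\subsection{The shuffle algebra}\label{ss:shuffle}
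Let $\F$ be the free algebra on symbols $e_i[z^k]$ ($i\in\I$, $k\in\mathbb Z$), and $\F_+$
its augmentation ideal. It is spanned by the \emph{words} $[p;\mathbf i]$, where
$\mathbf i=(i_1,\dots,i_n)$ and $p\in\C[z_1^{\pm1},\dots,z_n^{\pm1}]$. The variable $z_a$
has colour $i_a$. The algebra $\F$ is graded by the colour content $\n$ and by the
\emph{degree} of $p$. Each $\F_\n$ is a finite module over the ring $\Lambda_\n$ of
colour-symmetric Laurent polynomials.

Set $\zeta(z_A/z_B)=\prod_{a\in A,b\in B}\zeta_{i_ai_b}(z_a/z_b)$. Colour-symmetric
rational functions form an algebra under
\[
f*h=\sum_{A\sqcup B}f(z_A)\,h(z_B)\,\zeta(z_A/z_B).
\]
The map $[p;\mathbf i]\mapsto\Sym\big(p\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)\big)$ is a
$\Lambda_\n$-linear algebra morphism. Its image is the \emph{shuffle algebra} $\Sh$, and we
denote its kernel by $\J$. Define
\begin{equation}\label{eq:Delta}
\Delta[p;\mathbf i]=\sum_{A\sqcup B=\{1,\dots,n\}}
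\Big[p\prod_{a\in A,\ b\in B,\ b<a}\rho_{i_ai_b}(z_a/z_b)\,;\ \mathbf i_A\ten\mathbf i_B\Big],
\end{equation}
expanded at $z_a/z_b=0$. Each bihomogeneous component lies in $\F\ten\F$. This coassociative
coproduct descends to $\Sh$, where $\Delta f$ consists of the expansions of
$f(z_A,z_B)/\zeta(z_A/z_B)$ for $|z_A|\ll|z_B|$. In particular, the components of
$\Delta\J$ lie in $\J\ten\F+\F\ten\J$. We write $\Delta f=\sum f_{(1)}\ten f_{(2)}$.

\subsection{Localization}\label{ss:local}
The points of $\operatorname{Spec}\Lambda_\n$ are \emph{configurations}, that is, multisets
in $\I\times\C^\times$. Join $(i,z)$ and $(j,w)$ if $z=w$, or if $\zeta_{ij}(z/w)$ or
$\zeta_{ji}(w/z)$ is $0$ or $\infty$. For fixed $\n$, the ratio of two points in the same
connected component takes finitely many values.

\begin{lemma}\hfill
\begin{enumerate}
\item If $|\n|\geq3$, the module $\J_\n/(\F_+\J+\J\F_+)_\n$ is supported on connected
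configurations.
\item Suppose that two colours $i\neq j$ each occur once in $\n$, with variables $z,w$.
There is a polynomial $P\neq0$ such that $P(z/w)\F_\n$ lies in the span of $\J$ and of the
words in which $j$ immediately follows $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=C'\sqcup C''$ be a configuration whose two parts are nonempty and not joined. The
completion of $\F_\n$ at $C$ is a direct sum of complete local rings, one for each ordering
of $C$. If Laurent polynomials $\alpha,\beta$ satisfy
$\alpha(z,w)\zeta_{ij}(z/w)=\beta(z,w)\zeta_{ji}(w/z)$, then
\[
[(p\alpha)(z_1,z_2);(i,j)]-[(p\beta)(z_2,z_1);(j,i)]\in\J
\]
for all $p$. At a pair of points which are not joined, $\alpha$ and $\beta$ can be chosen
invertible. Modulo the ideal generated by these elements, we may therefore identify two
summands which differ by exchanging adjacent points of $C'$ and $C''$.

If $z\in C'$ and $w\in C''$, such exchanges bring $w$ immediately after $z$. So the
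quotient of $\F_\n$ by the span in (2) is supported where $z$ and $w$ are in the same
component, which proves (2).

For (1), the elements used above lie in $\F_+\J+\J\F_+$, so we may restrict to the summands
in which $C'$ comes first. Their sum is the completion of $\F_{\n'}\ten\F_{\n''}$ at
$(C',C'')$. On it, the map to $\Sh$ is the tensor product of the two maps to $\Sh$, times
the unit $\zeta(z_{C'}/z_{C''})$. Since completion is exact, its kernel is the completion
of $\J\ten\F+\F\ten\J$.
\end{proof}

\section{Weight functions and the R-matrix}\label{s:R}

In this section, we realize simple modules inside a shuffle algebra and obtain the R-matrix
as a commutation rule.

\subsection{Framings}\label{ss:framing}
To a module $V=L(\Psi)$ we attach a new colour, also denoted $V$, with
\[
\zeta_{Vi}(u)=\Psi_i(u^{-1}),\qquad\zeta_{iV}(u)=1\qquad(i\in\I),
\]
and with $\zeta=1$ between new colours. Thus $\rho_{iV}=\Psi_i$. We call the new colours
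\emph{framings}. Each will occur at most once in a word, and isomorphic modules may be used
as distinct framings. The variable of a framing is denoted $t$, and we set $s=t^{-1}$.

Sections \ref{ss:shuffle} and \ref{ss:local} apply to the enlarged set of colours. From now
on $\Sh$ denotes the unframed shuffle algebra, and $\Z_V$ the part of the enlarged one with
the single framing $V$. The augmentation ideal of $\Sh$ is
$\Sh_+=\Sh_{<0}\oplus\Sh_{\geq0}$, where the subscripts refer to the degree.

\subsection{Growth conditions}\label{ss:windows}
Let $A$ be a set of unframed variables of a rational function $f$. After the substitution
$z_A\mapsto\xi z_A$, let $\ord_Af$ be the order of $f$ at $\xi=0$, and $\deg_Af$ its degree
at $\xi=\infty$. Consider the conditions
\[
(\mathrm W_0)\quad\ord_Af\geq0\ \text{ for all }A,\qquad\qquad
(\mathrm W_\infty)\quad\deg_Af<0\ \text{ for all }A\neq\emptyset.
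\]
Both are preserved by shuffle products, since the $\zeta$'s have order and degree zero.
The first says that every unframed factor $f_{(1)}$ has degree $\geq0$. The second says
that every non-scalar unframed factor $f_{(2)}$ has degree $<0$. Let
$\Z_V^0,\Z_V^\infty\subset\Z_V$ be the corresponding subspaces, and
$\W_V=\Z_V^0\cap\Z_V^\infty$.

We shall use the following observation. Order all the variables, and expand $f$ in the
region $|z_1|\ll\dots\ll|z_n|$. If $A$ is an initial segment, $\ord_Af$ is the least total
degree in $z_A$ of a monomial of the expansion. If $A$ is a final segment, $\deg_Af$ is the
greatest one. Hence these bounds pass to every coefficient of the expansion of $f$ along
another initial or final segment of the same ordering.

\begin{lemma}
One has
\begin{gather*}
\Z_V=\Z_V^0+\Sh_{<0}\Z_V,\qquad\Z_V^\infty\subset\W_V+\Sh_{<0}\Z_V,\\
\Z_V^0\subset\W_V+\Z_V\Sh_{\geq0},\qquad\Z_V^0\subset\W_V+\Sh_{\geq0}\Z_V .
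\end{gather*}
\end{lemma}

\begin{proof}
Let $f\in\Z_V$, and suppose that $-d=\min_A\ord_Af$ is negative. Choose $A$ of minimal size
attaining the minimum, and let $B$ be its complement. The leading term of the corresponding
component of $\Delta f$ is a tensor $\sum_r f_r\ten h_r$, with $f_r\in\Sh$ of degree $-d$
and $h_r\in\Z_V$. Write it with the least number of terms. By the observation,
\[
\ord_{A'}f_r>-d,\qquad\ord_{B'}h_r\geq\ord_{A\cup B'}f+d\geq0,\qquad
\deg_{B'}h_r\leq\deg_{B'}f
\]
for $A'\subsetneq A$ and unframed $B'\subset B$.

A summand of the shuffle product $f_r*h_r$ therefore has order at least $-d$ along any set
$C$, with equality only if $C$ contains all the variables of $f_r$. If $|C|\leq|A|$, this
forces $C$ to be the set of variables of $f_r$, and then these summands have the same
leading term as $f$. Set $f'=f-\sum f_r*h_r$. All orders of $f'$ are at least $-d$, and
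equality holds for fewer sets of size $|A|$ and for no smaller set. By iteration, we first
increase $|A|$, then decrease $d$, and finally reach $\Z_V^0$.

For $A'\neq\emptyset$ we have $\deg_{A'}f_r=-d-\ord_{A\setminus A'}f_r<0$. Thus $f'$
satisfies $(\mathrm W_\infty)$ if $f$ does. This proves the first line.

Now let $f\in\Z_V^0$, and suppose that $d=\max_{A\neq\emptyset}\deg_Af\geq0$. Choose $A$ of
maximal size attaining the maximum. The leading term is $\sum_rh_r\ten f_r$, with
$f_r\in\Sh$ of degree $d$, and
\[
\deg_{A'}f_r\leq d,\qquad\deg_{B'}h_r<0\quad(B'\neq\emptyset),\qquad\ord_{B'}h_r\geq0 .
\]
Moreover, $\ord_{A'}f_r=d-\deg_{A\setminus A'}f_r\geq0$. Subtract from $f$ either
$\sum h_r*f_r$ or the appropriate scalar multiple of $\sum f_r*h_r$. The result lies in
$\Z_V^0$ and has all degrees at most $d$. Equality holds for fewer sets of size $|A|$ and
for no larger set. We conclude by iteration.
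\end{proof}

\subsection{Towers}\label{ss:towers}
Let $X=V_1(s_1)\DT\cdots\DT V_N(s_N)$, where $N\geq0$, and let $t_k=s_k^{-1}$. A
\emph{tower} in $X$ is a finite family $m=(m_\n)_{\n\in\mathbb N^\I}$ of $X$-valued
colour-symmetric rational functions, with poles only along hyperplanes $z_a=cz_b$ and
$z_a=ct_k$ ($c\in\C$). Its \emph{top} is its coefficient along the highest weight vector.

Given a rational function of $w$, take the sum of its principal parts at the points of
$\bigcup_k\C^\times t_k$. Let $\res_w$ denote the expansion of this sum at $w=0$ minus its
expansion at $w=\infty$. We call $m$ \emph{coherent} if
\begin{equation}\label{eq:coherent}
\res_w\frac{m(z,w)}{\zeta(z/w)}=x_j^+(w)\,m(z)
\end{equation}
whenever $w$ has colour $j$. Define
\[
(m\cdot e_i[p])(z_A)=x_i^-[p]\,m(z_A)+\sum_{a\in A,\ i_a=i}p(z_a)\,
\zeta(z_{A\setminus a}/z_a)\,\Phi_i(z_a)\,m(z_{A\setminus a}).
\]

\begin{lemma}
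Let $m$ be a coherent tower in $X$.
\begin{enumerate}
\item The towers $m\cdot e_i[p]$ in $X$ and $m\ten v_0$ in $X\DT V(s)$ are coherent.
\item If the top of $m$ is zero, then $m=0$.
\item If the top of $m$ satisfies $(\mathrm W_0)$ and $(\mathrm W_\infty)$, and $m_0=0$,
then $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second claim is clear from \eqref{eq:Drinfeld}. For the first, the left-hand side
of \eqref{eq:coherent} for $m\cdot e_i[p]$ is
\begin{multline*}
x_i^-[p]x_j^+(w)m(z_A)+\delta_{ij}\,p(w)\big(\phi_i^+(w)-\phi_i^-(w)\big)m(z_A)\\
+\sum_ap(z_a)\zeta(z_{A\setminus a}/z_a)\rho_{ij}(z_a/w)\Phi_i(z_a)x_j^+(w)m(z_{A\setminus a}).
\end{multline*}
By \eqref{eq:weight} and \eqref{eq:comm}, this is $x_j^+(w)(m\cdot e_i[p])(z_A)$.

(2) Since $X$ is simple, every graded linear form on $X$ is obtained from the top
coefficient by composing with the $x_j^+[p]$. By \eqref{eq:coherent}, every coefficient of
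$m$ is then a combination of iterated residues of its top.

(3) A residue is an integral over a small circle around some $ct_k$. No pole approaches
this circle when other variables tend to $0$ or $\infty$. So, by the proof of (2), all
coefficients of $m$ satisfy $(\mathrm W_0)$ and $(\mathrm W_\infty)$. Suppose that
$m_\n\neq0$ with $|\n|$ minimal. By \eqref{eq:coherent}, $m_\n$ has no pole along
$z_a=ct_k$ for $c\neq0$. Hence $m_\n(\xi z)$ is a Laurent polynomial in $\xi$. It is
regular at $0$ and vanishes at $\infty$, a contradiction.
\end{proof}

Read a word from left to right, starting from the tower $1$ in the trivial module. At
$e_i[p]$ apply $m\mapsto m\cdot e_i[p]$, and at $e_V[t^k]$ apply $m\mapsto t^km\ten v_0$.
We obtain a coherent tower whose top is the image $f$ of the word in the shuffle algebra.
By (2), the tower depends only on $f$ and on the order of the framings. We denote it by
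$\Pi(f)$, and set $\pi(f)=\Pi(f)_0$. Thus
\begin{equation}\label{eq:pi}
\pi(f*e_i[p])=x_i^-[p]\,\pi(f),\qquad\pi(f*e_V[t^k])=t^k\,\pi(f)\ten v_0,
\end{equation}
and $\pi$ kills the words which begin with an unframed letter.

\subsection{Weight functions}\label{ss:weight}
\begin{proposition}
The map $\pi\colon\Z_V\to V[t^{\pm1}]$ has kernel $\Sh_+\Z_V$. It restricts to an
isomorphism $\W_V\to V[t^{\pm1}]$ of graded $\C[t^{\pm1}]$-modules.
\end{proposition}

\begin{proof}
By \eqref{eq:pi}, $\pi$ is graded, surjective, and zero on $\Sh_+\Z_V$. We have
$\Z_V=\W_V+\Sh_+\Z_V$ by Lemma~\ref{ss:windows}, and $\pi$ is injective on $\W_V$ by
Lemma~\ref{ss:towers}~(3).
\end{proof}

For $v\in V$, let $Z_v\in\W_V$ be the element with $\pi(Z_v)=v$. It has degree zero. Since
$\Sh_+\Z_V$ is stable under symmetric Laurent polynomials, these act on $V[t^{\pm1}]$. By
\eqref{eq:weight}, on $V(s)$ we have
\begin{equation}\label{eq:phi}
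\phi_i^\pm(u)\,\pi(f)=\pi\Big(f\prod_c\rho_{ii_c}(u/z_c)\Big),
\end{equation}
where the product runs over all variables, including $t$, and is expanded in $u^{\pm1}$.

\subsection{The R-matrix}\label{ss:R}
Define $F_{VW}\colon V\ten W\to V(s_1)\DT W(s_2)$ by $F_{VW}(v\ten w)=\pi(Z_v*Z_w)$. By
homogeneity, it is a rational function of $s=s_2/s_1$. By \eqref{eq:pi} and
\eqref{eq:Drinfeld}, for any $f$ the vector $\pi(f*Z_w)$ depends only on $\pi(f)\ten w$,
and differs from it by terms whose last factor has smaller depth. Thus $F_{VW}$ is
unipotent. Likewise, $v_1\ten\cdots\ten v_N\mapsto Z_{v_1}*\cdots*Z_{v_N}$ is injective
over $\C(s_1,\dots,s_N)$. Set
\[
\check R_{VW}(s)=F_{WV}(s^{-1})^{-1}\,\check R^0_{VW}(s)\,F_{VW}(s),\qquad
R_{VW}(s)=(1\,2)\circ\check R_{VW}(s).
\]

\begin{proposition}
If $\check R_{VW}(s_2/s_1)(v\ten w)=\sum_kc_k\,w_k\ten v_k$, with scalar coefficients
$c_k$, then
\begin{equation}\label{eq:ZF}
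Z_v*Z_w=\sum_kc_k\,Z_{w_k}*Z_{v_k}.
\end{equation}
The operators $R_{VW}(s)$ are unitary and satisfy the Yang--Baxter equation.
\end{proposition}

\begin{proof}
The tower $m=\check R^0\,\Pi(Z_v*Z_w)-\sum c_k\Pi(Z_{w_k}*Z_{v_k})$ is coherent, and
$m_0=0$. Its top is the difference of the two sides of \eqref{eq:ZF}, so it vanishes by
Lemma~\ref{ss:towers}~(3). The other claims follow from \eqref{eq:ZF} and the injectivity
of double and triple products.
\end{proof}

\subsection{A characterization of the twist}\label{ss:twist}
The next result identifies $R_{VW}(s)$ intrinsically. It is not used in the later proofs.

\begin{proposition}
$F=F_{VW}(s)$ is the unique rational graded operator on $V\ten W$ such that
\begin{enumerate}
\item $F-1$ lowers the depth of the second factor;
\item $F\big((V\ten W)[s^{\pm1}]\big)$ is the submodule of $V\DT W(s)$ generated over
$\C[s^{\pm1}]$ by $V\ten w_0$;
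\item $F$ is regular at $0$ and $\infty$, and $F(\infty)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The submodule in (2) is $\pi(\Z_V\Z_W)$. By Proposition~\ref{ss:weight},
$\Z_W=\Sh\,\W_W$ and $\Z_V=\W_V+\Sh_+\Z_V$, so it equals $\pi(\W_V\W_W)$.

For (3), use \eqref{eq:coherent} separately at the poles in $\C^\times t_2$ and in
$\C^\times t_1$. A matrix coefficient of $F$ becomes an iterated contour integral of
$Z_v*Z_w$, times a function which stays bounded as $t_2/t_1\to0,\infty$. In this integral a
set $B$ of variables has the size of $t_2$, the others have the size of $t_1$, and $|B|$ is
the depth of the second factor of the output. By $(\mathrm W_0)$ and $(\mathrm W_\infty)$,
every summand of $Z_v*Z_w$ stays bounded. If $|B|$ is smaller than the depth of $w$, some
variable of $Z_w$ lies outside $B$, so every summand tends to zero as $t_2/t_1\to0$.

Finally, two solutions differ by a Laurent polynomial matrix which is regular at $0$ and
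$\infty$ and equal to $1$ at $\infty$.
\end{proof}

\begin{remark}
In finite type, the triangular factor of the universal R-matrix which relates the
K\hspace{0pt}ac--Moody and Drinfeld tensor products \cite{EKP} has properties (1)--(3). So
$R_{VW}(s)$ is then the usual normalized R-matrix.
\end{remark}

\section{The Wick functional}\label{s:Wick}

In this section, we introduce the involution and the parameters, and extend the resulting
linear form to framed words.

\subsection{The twisted pairing}\label{ss:pairing}
Fix an involution $\tau$ of $\I$ such that
\begin{equation}\label{eq:tau}
\rho_{\tau i,\tau j}(u)=\rho_{ji}(u).
\end{equation}
In case (KM) it is any diagram involution, and in case (Q) we take $\tau=\mathrm{id}$. We
introduce framings in pairs $V,\bar V$, with $\bar V$ as in \ref{ss:intro-thm}, and let
$\tau$ exchange the two. Their variables are $t,\bar t$. Then \eqref{eq:tau} holds for all
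colours.

Define a bilinear form on words by
\[
\big([p;\mathbf i],[p';\mathbf j]\big)=\sum_\nu\CT\Big(p(z)p'(w)\prod_a\delta(z_aw_{\nu a})
\prod_{a<b,\ \nu a>\nu b}\rho_{j_{\nu a}j_{\nu b}}(w_{\nu a}/w_{\nu b})\Big).
\]
The sum is over bijections with $j_{\nu a}=\tau i_a$, and each $\rho$ is expanded at $0$.
By \eqref{eq:tau}, the last factor equals $\rho_{i_bi_a}(z_b/z_a)$, so the form is
symmetric. If $f$ is the image of the second word in the shuffle algebra, the form is the
constant term of
\[
p(w_1^{-1},\dots,w_n^{-1})\,f(w)\Big/\prod_{a<b}\zeta_{\tau i_a,\tau i_b}(w_a/w_b),
\qquad|w_1|\ll\dots\ll|w_n|.
\]
Hence it descends to a non-degenerate form on the shuffle algebra. Elements of different
degrees are orthogonal, and $(h*h',f)=\sum(h,f_{(1)})(h',f_{(2)})$. It follows that
\begin{equation}\label{eq:orth}
(\Sh_{<0}\Z_V,\ \Z^0_{\bar V})=0=(\Z_V\Sh_{\geq0},\ \Z^\infty_{\bar V}),
\end{equation}
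and the same with $V$ and $\bar V$ exchanged. By Lemma~\ref{ss:windows},
$\Z_V=\W_V+\Sh_{<0}\Z_V+\Z_V\Sh_{\geq0}$. Therefore
\[
\langle v,\bar v\rangle=(Z_v,Z_{\bar v})
\]
is a perfect pairing between $V_\n$ and $\bar V_{\tau\n}$. We use it to identify $\bar V^*$
with $\prod_\n V_\n$.

\subsection{Parameters}\label{ss:Wick}
A choice of \emph{parameters} consists of the following data for every $i\in\I$:
\begin{itemize}
\item a rational function $g_i(z)$, regular and nonzero at $0$, which we expand there;
\item a bilateral series $\sigma_i(z)$ with $(z^2-1)\sigma_i(z)=0$, which is zero if
$\tau i\neq i$.
\end{itemize}
For framings we set $g=1$ and $\sigma=0$.

A \emph{matching} of $\mathbf i$ is a set $M$ of disjoint pairs $a<b$ with $i_b=\tau i_a$.
The \emph{Wick functional} is
\begin{equation}\label{eq:Wick}
\ve[p;\mathbf i]=\sum_M\CT\Big(p\prod_{c\text{ unmatched}}\sigma_{i_c}(z_c)
\prod_{(a,b)\in M}\delta(z_az_b)\,g_{i_b}(z_b)\prod_c\rho_{i_bi_c}(z_b/z_c)\Big).
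\end{equation}
The last product runs over the $c$ with $a<c<b$ which are not matched with a position
smaller than $a$, and is expanded in $z_b$. Taking constant terms pair by pair, in
increasing order of $a$, shows that only finitely many terms contribute.

Call a configuration \emph{symmetric} if it is invariant under
$(i,z)\mapsto(\tau i,z^{-1})$. Let $\mathfrak a_\n\subset\Lambda_\n$ be the ideal of
functions vanishing on all symmetric configurations. From \eqref{eq:Wick},
\begin{equation}\label{eq:mirror}
\ve(\mathfrak a_\n\F_\n)=0 .
\end{equation}

\subsection{The product formula}\label{ss:product}
Let $G$ be the operator of multiplication by
\begin{equation}\label{eq:G}
\prod_cg_{\tau i_c}(z_c^{-1})\prod_{c<c'}\rho_{\tau i_c,i_{c'}}(z_c^{-1}z_{c'}^{-1}).
\end{equation}
This is a power series in the $z_c^{-1}$, and it is colour-symmetric by \eqref{eq:tau}.

\begin{lemma}
For all words $f,h$, framed or not,
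\begin{equation}\label{eq:product}
\ve(fh)=\sum\ve(f_{(1)})\,\big(Gf_{(2)},h_{(1)}\big)\,\ve(h_{(2)}).
\end{equation}
\end{lemma}

\begin{proof}
Given a matching of $fh$, call a pair \emph{long} if it joins $f$ to $h$. Put the ends of
the long pairs in $f_{(2)}$ and $h_{(1)}$, and the other letters in $f_{(1)}$ and
$h_{(2)}$. This is a bijection between the terms of the two sides. The factors which
involve no long pair agree. We compare the others for a long pair $(c,d)$, using
$z_cz_d=1$ and \eqref{eq:tau}, and omitting colours.

The factor $g(z_d)=g(z_c^{-1})$ is in \eqref{eq:G}. A long pair $(c',d')$ with $c<c'$
contributes $\rho(z_d/z_{c'})$, which is in \eqref{eq:G}. If $d'<d$ it also contributes
$\rho(z_d/z_{d'})$, which is in the pairing. A letter $a<d$ of $h_{(2)}$ contributes
$\rho(z_d/z_a)$, as in $\Delta h$.

It remains to consider the letters of $f_{(1)}$. An unmatched letter $a>c$ contributes
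$\rho(z_d/z_a)=\rho(z_a/z_c)$. A pair $(a,b)$ with $a<c<b$ contributes $\rho(z_b/z_c)$. A
pair with $c<a<b$ contributes
$\rho(z_d/z_a)\rho(z_d/z_b)=\rho(z_b/z_c)\rho(z_a/z_c)$. These are the factors of
$\Delta f$. In every case, the directions of expansion agree.
\end{proof}

\subsection{Admissible parameters}\label{ss:admissible}
We call the parameters \emph{admissible} if $\ve$ vanishes on the unframed ideal $\J$.

In case (KM), let $\Gamma_i(z),\Sigma_i(z)$ be the rational functions of
\cite[\S\S3.5, 3.8]{ALPV}. We set their central parameter equal to $1$, which can be
arranged by a spectral shift. Put
\begin{equation}\label{eq:ALPV}
g_i(z)=\frac{\Gamma_{\tau i}(z)}{q_i-q_i^{-1}},\qquad
\sigma_i(z)=\Sigma_i(z)^+-\Sigma_i(z)^-,
\end{equation}
where the superscripts denote the expansions at $0$ and $\infty$.

\begin{proposition}\hfill
\begin{enumerate}
\item If $\ve$ vanishes on a set of homogeneous generators of $\J$, the parameters are
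admissible.
\item In case (KM), if the Drinfeld pairing is non-degenerate, the parameters
\eqref{eq:ALPV} are admissible.
\item In case (Q), the parameters $\sigma_i=0$ and $g_i(z)=c_i/\zeta_{ii}(z^2)$ are
admissible for all $c_i\in\C^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Argue by induction on the length. If $f\in\J$ and $h\in\F_+$, then in each term of
\eqref{eq:product} either $f_{(1)}$ or $f_{(2)}$ lies in $\J$. Hence $\ve(fh)=0$, and
similarly $\ve(hf)=0$.

(2) Non-degeneracy means that $\J$ is generated by the quadratic and Drinfeld--Serre
relations. The family $(\Gamma_{\tau i},\Sigma_i)$ satisfies the same constraints as
$(\Gamma_i,\Sigma_i)$. For this family, \eqref{eq:Wick} solves the recursion defining the
functional $\lambda$ in the proof of \cite[Prop.~4.4]{ALPV}. By that proposition, the
parameters define a character of the $\imath$quantum loop group, which means that $\lambda$
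vanishes on these relations.

(3) By \cite{NSS}, under the conditions of (Q) the ideal $\J$ is generated in lengths $2$
and $3$. As $\sigma=0$, it suffices to treat $[p;(i,i)]\in\J$, for which
\[
p(z,w)\zeta_{ii}(z/w)+p(w,z)\zeta_{ii}(w/z)=0.
\]
Then $h(w)=p(w^{-1},w)/\zeta_{ii}(w^2)$ satisfies $h(w^{-1})=-h(w)$. The functions
$\zeta_{ii}(u)$ and $\zeta_{ii}(u^{-1})$ have no common zero, so $h$ is a Laurent
polynomial. Thus $\ve[p;(i,i)]=c_i\CT h=0$.
\end{proof}

\begin{remark}
The Drinfeld pairing is non-degenerate in finite type \cite{NT} and for simply-laced
Kac--Moody algebras \cite{Ne2}. Negu\c t has extended this to strongly symmetrizable
Kac--Moody algebras, see the remark in \cite[\S5.6]{ALPV}.
\end{remark}

\subsection{Descent in the presence of framings}\label{ss:descent}
Clearly, $\ve$ vanishes on a word which contains a framing without its partner. Consider
words whose framings are $V_1,\bar V_1,\dots,V_r,\bar V_r$.

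\begin{lemma}
Assume that the parameters are admissible, and fix $N$. There is a polynomial $P\neq0$ such
that $\ve\big(P(\bar t_1)\cdots P(\bar t_r)f\big)=0$ for every such $f\in\J$ of length at
most $N$.
\end{lemma}

\begin{proof}
We use induction on $N$, for all subfamilies of the pairs at once. The case $r=0$ is
admissibility. For $r=1$ and length $2$, the relevant part of $\J$ is spanned by the
commutators $[e_V[t^a],e_{\bar V}[\bar t^{\,b}]]$, on which $\ve$ vanishes.

Let $|\n|=N\geq3$. Since $\Delta$ commutes with multiplication by the $\bar t_k$, the
argument of Proposition~\ref{ss:admissible}~(1) proves the claim for
$f\in\F_+\J+\J\F_+$. By \eqref{eq:mirror}, it holds for $f\in\mathfrak a_\n\J_\n$. By
Lemma~\ref{ss:local}~(1), the quotient of $\J_\n$ by these two submodules is supported on
connected symmetric configurations. There are finitely many of these: the connected
configurations form finitely many $\C^\times$-orbits, and symmetry fixes the scale up to
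finitely many choices. So the quotient is finite-dimensional, and is killed by a nonzero
polynomial in $\bar t_1$. We multiply $P$ by this polynomial.
\end{proof}

\section{The K-matrix}\label{s:K}

Throughout this section, the parameters are admissible.

\subsection{The main theorem}\label{ss:main}
For a word $f$ as in \ref{ss:descent}, set
\[
E(f)=\sum_{n_1,\dots,n_r\in\mathbb Z}
\ve\big(\bar t_1^{\,-n_1}\cdots\bar t_r^{\,-n_r}f\big)\,s_1^{n_1}\cdots s_r^{n_r}.
\]
Then $E(\bar t_kf)=s_kE(f)$, and $E(t_kf)=s_k^{-1}E(f)$ by \eqref{eq:mirror}. Choose lifts
of the weight functions to $\F$, denoted by the same symbols, and define
\[
\kappa_V(s)(v\ten\bar v)=E(Z_vZ_{\bar v})=\langle K_V(s)v,\bar v\rangle .
\]
Let $\B$ be the algebra of operators on $V(s)\ten\C((s))$ generated by the coefficients of
\begin{align*}
\eta_i(u)&=\phi_i^+(u)\,\phi_{\tau i}^-(u^{-1}),\\
y_i(u^{-1})&=x_i^-(u)+g_i(u)\,\phi_i^+(u)\,x_{\tau i}^+(u^{-1})+\sigma_i(u)\,\phi_i^+(u).
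\end{align*}
For the parameters \eqref{eq:ALPV}, these are the currents of \cite[\S3.1]{ALPV}. This
follows from \eqref{eq:weight} and the identity
$\Gamma_i(u^{-1})\rho_{i,\tau i}(u^2)=\Gamma_{\tau i}(u)$ of \cite[\S3.4]{ALPV}.

\begin{theorem}
The form $\kappa_V(s)$ does not depend on the lifts, and it has the following properties.
\begin{enumerate}
\item Its values are the expansions at $s=0$ of rational functions.
\item On $V\ten\bar V\ten W\ten\bar W$, one has
\begin{multline}\label{eq:RE}
\big(\kappa_V(z)\ten\kappa_W(w)\big)\,R_{V\bar W}(1/zw)\,R_{VW}(w/z)\\
=\big(\kappa_V(z)\ten\kappa_W(w)\big)\,R_{W\bar V}(1/zw)\,R_{\bar W\bar V}(w/z).
\end{multline}
\item $K_V(s)=K^-(s)K^0(s)K^+(s)$, where the three factors are rational, $K^+-1$ lowers the
depth, and $K^--1$ raises it. The factor $K^0$ is graded and invertible. It is determined
by $K^0v_0=v_0$ and the relation on $V(s)$
\begin{equation}\label{eq:K0}
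K^0x_i^-(u)=g_{\tau i}(u^{-1})\,x_i^-(u)\,\Phi_{\tau i}(u^{-1})\,K^0 .
\end{equation}
\item The lattice $K^+(s)\big(V[s^{\pm1}]\big)$ is stable under $\B$.
\end{enumerate}
\end{theorem}

\begin{remark}
Equation \eqref{eq:RE} involves only finite sums, since the R-matrices are graded.
Transposing the barred factors gives \eqref{eq:RE-intro}. For the parameters
\eqref{eq:ALPV}, the abelian K-matrix of \cite{ALPV} satisfies \eqref{eq:K0} with
$-\Gamma_i$ in place of $g_{\tau i}$, see \cite[\S7.8.4]{ALPV}. Whenever it is defined, its
normalization is therefore $\prod_i(q_i^{-1}-q_i)^{n_i}K^0$ on $V_\n$. The constant can be
absorbed in $\langle\,,\rangle$.
\end{remark}

The proof is carried out in \ref{ss:Gauss}--\ref{ss:lattice}.

\subsection{Gauss decomposition}\label{ss:Gauss}
Apply \eqref{eq:product} to $f=Z_v$ and $h=\bar t^{\,-n}Z_{\bar v}$. In a nonzero term,
$f_{(1)}$ and $h_{(2)}$ are unframed. By admissibility, the result depends only on the
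images of $f$ and $h$ in the shuffle algebra. By the observation in \ref{ss:windows}, we
may take $f_{(2)}\in\Z_V^\infty$ and $h_{(1)}\in\Z^0_{\bar V}$. The homogeneous terms of
$Gf_{(2)}$ also lie in $\Z_V^\infty$.

Let $a\in\Z_V^\infty$ and $b\in\Z_{\bar V}^0$. By Lemma~\ref{ss:windows}, there are
$a'\in\W_V$ and $b'\in\W_{\bar V}$ with $a-a'\in\Sh_{<0}\Z_V$ and
$b-b'\in\Z_{\bar V}\Sh_{\geq0}$. By \eqref{eq:orth}, they are unique and $(a,b)=(a',b')$.
We have $\pi(a')=\pi(a)$, and we set $\bar\pi(b)=\pi(b')$. Then
\[
\sum_n(a,\bar t^{\,-n}b)\,s^n=\langle\pi(a),\bar\pi(b)\rangle
\qquad(t=s^{-1},\ \bar t=s).
\]
Keeping only the components of $\Delta$ in which the argument of $\ve$ is unframed, define
\[
K^+(s)v=(\ve\ten\pi)\Delta Z_v,\qquad\bar K(s)\bar v=(\bar\pi\ten\ve)\Delta Z_{\bar v}.
\]
By $(\mathrm W_0)$ and $(\mathrm W_\infty)$, both are power series in $s$. Both differ from
the identity by an operator which lowers the depth.

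By \ref{ss:weight}, the formula $K^0(s)\pi(a)=\pi(Ga)$ defines a graded power series in
$s$. Its constant term is a nonzero scalar on each $V_\n$. Adding a variable $u$ of colour
$i$ multiplies \eqref{eq:G} by
$g_{\tau i}(u^{-1})\prod_c\rho_{\tau i,i_c}(u^{-1}/z_c)$. With \eqref{eq:pi} and
\eqref{eq:phi}, this gives \eqref{eq:K0}. Altogether,
\[
\kappa_V(s)(v\ten\bar v)=\big\langle K^0(s)K^+(s)v,\ \bar K(s)\bar v\big\rangle\in\C[[s]].
\]
Letting $K^-$ be the transpose of $\bar K$, we obtain (3) over $\C[[s]]$.

\subsection{Rationality}
If $\bar V$ immediately follows $V$ in a word $f$, then $E(f)$ is a Laurent polynomial.
Indeed, this pair contributes no factor $\rho$ to \eqref{eq:Wick}, and each of the other
pairs contributes finitely many terms. By Lemma~\ref{ss:local}~(2), there is a polynomial
$P'\neq0$ such that $P'(t/\bar t\,)Z_vZ_{\bar v}$ is a combination of such words modulo
$\J$. By Lemma~\ref{ss:descent},
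\[
P(s)\,P'(s^{-2})\,\kappa_V(s)(v\ten\bar v)\in\C[s^{\pm1}].
\]
This proves (1). On each finite-dimensional space $\bigoplus_{|\n|\leq N}V_\n$, the Gauss
factors are unique and are rational expressions in the entries of $K_V(s)$. This completes
the proof of (3).

\subsection{The reflection equation}
Let $f=Z_vZ_{\bar v}$ and $h=Z_wZ_{\bar w}$. We claim that, for $P$ as in
Lemma~\ref{ss:descent},
\begin{equation}\label{eq:cluster}
P(s_1)P(s_2)\,E(fh)=P(s_1)P(s_2)\,E(f)E(h).
\end{equation}
After multiplication by $P(\bar t_1)P(\bar t_2)$, we may evaluate \eqref{eq:product} in the
shuffle algebra. The partner of each framing lies in the same factor, so only unframed
$f_{(2)}$ and $h_{(1)}$ contribute. Now $f$ satisfies $(\mathrm W_\infty)$ and $h$
satisfies $(\mathrm W_0)$. If $f_{(2)}$ is not a scalar, all terms of $Gf_{(2)}$ therefore
have negative degree, whereas $h_{(1)}$ has non-negative degree. Their pairing is zero.
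This leaves only the term $f_{(2)}=h_{(1)}=1$, and \eqref{eq:cluster} follows.

Next, use \eqref{eq:ZF} four times to move $Z_wZ_{\bar w}$ to the left of
$Z_vZ_{\bar v}$. The denominators are polynomials in $t_1/t_2$, $t_1/\bar t_2$,
$\bar t_1/t_2$ and $\bar t_1/\bar t_2$. They remain nonzero when
$t_k^{-1}=\bar t_k=s_k$. Clear them, multiply by $P(\bar t_1)P(\bar t_2)$, and apply $E$,
using Lemma~\ref{ss:descent}. Then apply \eqref{eq:cluster} on both sides, and cancel the
polynomial factors in the domain $\C[[s_1,s_2]][s_1^{-1},s_2^{-1}]$. With $z=s_1$ and
$w=s_2$, we get
\[
\kappa_V(z)\ten\kappa_W(w)=\big(\kappa_V(z)\ten\kappa_W(w)\big)
R_{V\bar W}(1/zw)R_{VW}(w/z)R_{\bar V\bar W}(z/w)R_{\bar VW}(zw).
\]
By unitarity, this is \eqref{eq:RE}.

\subsection{Polynomiality}\label{ss:lattice}
For $f\in\Z_V$, set $k(f)=(\ve\ten\pi)\Delta f\in V\ten\C((s))$. By \eqref{eq:Delta},
\eqref{eq:pi} and \eqref{eq:phi}, $(1\ten\pi)\Delta f$ is the expansion in $s$ of the tower
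$m=\Pi(f)$.

\subsubsection{}
We first show that $k(\Z_V)=K^+(s)\big(V[s^{\pm1}]\big)$. The right-hand side is
$k(\W_V)$. Since $\pi$ kills $\Sh_+\Z_V$, we have
$k(e_i[p]*f)=\sum\ve(e_i[p]*f_{(1)})\,\pi(f_{(2)})$. By \eqref{eq:product} and
coassociativity, this is the value of $k$ on the finite sum
\[
\ve(e_i[p])\,f+\sum\big(Ge_i[p],f_{(1)}\big)f_{(2)} .
\]
As $\Z_V=\W_V+\Sh_+\Z_V$, the claim follows by induction on the length.

\subsubsection{}
By \eqref{eq:phi}, $\eta_i(u)\pi(f)=\pi(Hf)$, where
$H=\prod_c\rho_{ii_c}(u/z_c)\rho_{\tau i,i_c}(u^{-1}/z_c)$ is expanded in $u$. One has
$\Delta(Hf)=(H\ten H)\Delta f$. By \eqref{eq:tau}, $H=1$ on symmetric configurations. Hence
\eqref{eq:mirror} gives $\eta_i(u)k(f)=k(Hf)$.

\subsubsection{}\label{sss:y}
Let $e_i(u)$ be the series with $\CT\,p(u)e_i(u)=e_i[p]$. Let $w$ be a variable of colour
$\tau i$. Set $m'(w)=m(z,w)/\zeta(z/w)$. Let $\partial(w)f$ be the expansion at $w=\infty$
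of $f(z,w)/\zeta(z/w)$, where in this last expression $z$ includes $t$. It is a component
of $\Delta f$, so its coefficients lie in $\Z_V$.

The coefficients at $w=\infty$ of $\Phi_{\tau i}(w)^{-1}m'(w)$ are coherent towers. Indeed,
in \eqref{eq:coherent} for a variable $w'$ of colour $j$, both sides acquire the factor
$\rho_{\tau i,j}(w/w')^{-1}$. Their tops are the coefficients of $\partial(w)f$. By
Lemma~\ref{ss:towers}~(2), the expansion of $m'(w)$ at infinity is
$\phi^-_{\tau i}(w)\Pi(\partial(w)f)$. By \eqref{eq:coherent}, its expansion for
$|z|\ll|w|\ll|t|$ is therefore
\begin{equation}\label{eq:inner}
x^+_{\tau i}(w)\,m+\phi^-_{\tau i}(w)\,\Pi(\partial(w)f).
\end{equation}

By definition, $\Pi(f*e_i(u))=x_i^-(u)m+\phi_i^+(u)\,(m*e_i(u))$. By \eqref{eq:product},
\[
\ve(m*e_i(u))=\sigma_i(u)\,\ve(m)+g_i(u)\,\ve\big(m'(u^{-1})\big),
\]
with $m'$ expanded as in \eqref{eq:inner}. Combining these formulae, we obtain
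\begin{equation}\label{eq:y}
k(f*e_i(u))=y_i(u^{-1})\,k(f)+g_i(u)\,\eta_i(u)\,k\big(\partial(u^{-1})f\big).
\end{equation}
The last term is a Laurent series in $u$ whose coefficients are finite sums, and these lie
in $k(\Z_V)$. Thus $k(\Z_V)$ is stable under $\B$. This proves (4), and completes the proof
of Theorem~\ref{ss:main}.\qed

\subsection{Example}\label{ss:example}
Let $\g=\mathfrak{sl}_2$ and $\Psi(z)=(q-z)/(1-qz)$. Then $V=\bar V$ has basis $v_0$ and
$v_1=x^-[1]v_0$, and $Z_{v_1}=Z_{v_0}e[1]-q^{-1}e[1]Z_{v_0}$. The parameters of \cite{ALPV}
are
\[
\Sigma(z)=\frac{a+bz}{1-z^2},\qquad
\Gamma(z)=\frac{1-z^2}{q^2-z^2}\Big(c+q(q-q^{-1})^2\,\Sigma(z)\Sigma(z^{-1})\Big).
\]
Write $\kappa_{kl}=\kappa_V(s)(v_k\ten v_l)$. Formula \eqref{eq:Wick} gives
$\kappa_{00}=1$ and
\begin{gather*}
\kappa_{10}=(q-q^{-1})\,\Sigma(qs),\qquad\kappa_{01}=(1-q^{-2})\,\Sigma(1/qs),\\
\kappa_{11}=\kappa_{10}\kappa_{01}-q^{-1}\Psi(qs^2)\Gamma(qs)=-q^{-2}c .
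\end{gather*}
This is the familiar non-diagonal K-matrix of the six-vertex model \cite{GZ}.

\section{Necessity of admissibility}\label{s:converse}

In this section, we assume only that $\ve$ vanishes on the elements of $\J$ of length $2$.
This holds for the parameters \eqref{eq:ALPV} and any symmetrizable $\g$, since these
elements are spanned by quadratic and Drinfeld--Serre relations.

\subsection{The converse}\label{ss:necessity}
\begin{proposition}
Suppose that every $V$ carries an operator $U(s)$ over $\C((s))$ such that $U-1$ lowers the
depth and $U(s)\big(V[s^{\pm1}]\big)$ is stable under $\B$. Then the parameters are
admissible.
\end{proposition}

\begin{proof}
Otherwise, choose $\n$ with $\ve(\J_\n)\neq0$ and $n=|\n|\geq3$ minimal. As in the proof of
Lemma~\ref{ss:descent}, the restriction of $\ve$ to $\J_\n$ factors through a
finite-dimensional $\Lambda_\n$-module. Divide this module by the largest submodule on
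which $\ve$ vanishes, and take a simple submodule of the quotient. We obtain $r\in\J_\n$
and a configuration $C$ such that $\ve(Pr)=P(C)$ for all $P\in\Lambda_\n$.

Define $k=(\ve\ten\pi)\Delta$ on words with the single framing $V$. The proof of
\eqref{eq:y} remains valid if $f$ has fewer than $n$ unframed letters, since it then uses
admissibility only in lengths smaller than $n$. If $f$ begins with the framing, so do the
words in $\partial(w)f$. By induction on the length, $k(e_V[1]\,r)$ lies in
$\B[s^{\pm1}]v_0$, hence in $U(s)\big(V[s^{\pm1}]\big)$. By the minimality of $n$,
\[
k(e_V[1]\,r)=\ve\Big(r\prod_a\Psi_{i_a}(sz_a)\Big)v_0=\prod_{(i,z)\in C}\Psi_i(sz)\,v_0 .
\]
Since $U$ is unipotent, this product must be a Laurent polynomial in $s$. It is not if
$\Psi_i(z)=(2-z)/(1-2z)$ for all $i$.
\end{proof}

\subsection{The affinization of \texorpdfstring{$A_1^{(1)}$}{A1(1)}}
\begin{proposition}
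In case (KM) with $\g=A_1^{(1)}$ and $\tau=\mathrm{id}$, the parameters \eqref{eq:ALPV}
with $\sigma=0$ are not admissible.
\end{proposition}

\begin{proof}
Here $g_i(z)=c_i/\zeta_{ii}(z^2)$. Take variables $a,a'$ of colour $0$ and $b,b'$ of colour
$1$, let $D$ be their Vandermonde determinant, and set
\[
X_1=a-q^2a',\qquad X_2=q^2a'-b,\qquad X_3=b-q^2b',\qquad X_4=q^2b'-a .
\]
Note that $\sum X_k=0$. Consider the orderings
\[
o_1=(a,b',b,a'),\quad o_2=(a',a,b',b),\quad o_3=(b,a',a,b'),\quad o_4=(b',b,a',a),
\]
and let $\zeta_k$ be the product of the $\zeta(x/y)$ with $x$ before $y$ in $o_k$. Put
\[
Q=\frac{D\prod_{x\neq y}\zeta(x/y)}{X_1X_2X_3X_4}.
\]
Then each $X_kQ/\zeta_k$ is a polynomial, and $r_p=\sum_k[pX_kQ/\zeta_k;o_k]$ lies in $\J$
for every Laurent polynomial $p$.

Only one matching contributes to \eqref{eq:Wick}, and it sets $a'=a^{-1}$, $b'=b^{-1}$. For
each $k$, its factor divided by $\zeta_k$ is the same rational function
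\[
c_0c_1\Big/\Big(\prod_\pm\zeta_{00}(a^{\pm2})\,\zeta_{11}(b^{\pm2})
\prod_{\pm,\pm}\zeta_{01}(a^{\pm1}b^{\pm1})\Big).
\]
Since now $X_4=X_2\,a/b$, we find $\ve(r_p)=\CT(p\,h\,\Theta)$, where
\[
h=\frac{c_0c_1D}{X_4}\prod_{\pm,\pm}\zeta_{01}(a^{\pm1}b^{\pm1}),\qquad
\Theta=\frac1{X_2X_3}+\frac{1+a/b}{X_1X_3}+\frac1{X_1X_2},
\]
and $X_1^{-1},X_2^{-1},X_3^{-1}$ are expanded in $a$, $(ab)^{-1}$, $b$ respectively.

The three terms of $\Theta$ are supported on translates of three cones with disjoint
interiors, so $\Theta\neq0$. From $\sum X_k=0$ we get $X_1\Theta=X_2\Theta=0$. The common
zeros of $X_1$ and $X_2$ are $(a,b)=\pm(q,q)$, and the Laurent polynomial $h$ does not
vanish there. Hence $h\Theta\neq0$, and $\ve(r_p)\neq0$ for some $p$.
\end{proof}

\end{document}
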